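# Minimality of balls and the exponent two in the liquid drop model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the liquid drop model with the Riesz kernel $|x-y|^{-\lambda}$. For all dimensions $N\ge4$ and all $0<\lambda\le2$, we show that balls are the only minimizers up to one fiftieth of the conjectured critical mass. We also prove that the sharp Euclidean bound on the Coulomb binding energy holds on every complete three- or four-manifold with nonnegative Ricci curvature. On such manifolds the corresponding inequality fails, in any dimension, for every $2<\lambda<N$.

## 1. Introduction

Let $N\ge3$ and $0<\lambda<N$, and put $a=N-\lambda$. The energy of a set $\Omega\subset\mathbb R^N$ and the ground state energy at mass $m$ are
$$
\mathcal E(\Omega)=\operatorname{Per}\Omega+D_\lambda(\Omega),\qquad D_\lambda(\Omega)=\frac12\iint_{\Omega\times\Omega}\frac{dx\,dy}{|x-y|^\lambda},\qquad E(m)=\inf_{|\Omega|=m}\mathcal E(\Omega).
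$$
Gamow's model of the nucleus is the case $N=3$, $\lambda=1$. A ball has larger energy than two infinitely distant balls of half its mass exactly when its mass exceeds
$$
m_*=|B_1|\Big(\gamma_*\frac{\operatorname{Per}B_1}{D_\lambda(B_1)}\Big)^{N/(a+1)},\qquad \gamma_*=\frac{2^{1/N}-1}{1-2^{-a/N}} .
$$
Frank and Nam [FN] conjectured that balls are the minimizers for $m\le m_*$ and that there is no minimizer for $m>m_*$. The following is known.

* (a) Minimizers exist for $m\le m_*$ [FN]. They are balls if $m$ is small [KM, J, F+], and the conjecture holds if $\lambda$ is small [BC]. In both cases the smallness depends on $N$.
* (b) If $\lambda\le2$, there is no minimizer of large mass [KM, FN]. Frank and Nam asked whether this remains true for $\lambda>2$; see also [MPR].
* (c) For $N=3$, $\lambda=1$, Chodosh and Ruohoniemi [CR] showed that balls minimize for $m\le1\approx0.28\,m_*$. Chodosh and Gianocca [CG] then proved the conjecture in this case.
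* (d) Recent preprints prove the conjecture for $N=3$ and all $\lambda$ [DL], and for $N=4$, $\lambda=2$ [GZ].

For $N\ge5$ and, say, $\lambda=1$ or $\lambda=2$, these results identify the minimizers only below an unspecified mass. Our first theorem locates the mass at which balls stop being minimizers up to an absolute factor.

**Theorem 1.** *Let $N\ge4$ and $0<\lambda\le2$. Then balls are the unique minimizers for $E(m)$ whenever $0<m\le m_*/50$.*

The proof uses neither compactness nor regularity of minimizers. It rests on a reverse form of the Riesz rearrangement inequality, Theorem 4 below, whose constant has the optimal order in $N$.

Our other results concern the least energy per unit mass. Let
$$
Z(\Omega)=\frac{(\operatorname{Per}\Omega)^aD_\lambda(\Omega)}{|\Omega|^{a+1}}\cdot\frac{|B_1|^{a+1}}{(\operatorname{Per}B_1)^aD_\lambda(B_1)},\qquad e_*=\min_{R>0}\frac{\mathcal E(B_R)}{|B_R|}.
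$$
The arithmetic-geometric mean inequality gives $\mathcal E(\Omega)\ge Z(\Omega)^{1/(a+1)}e_*|\Omega|$. The inequality $Z\ge1$ was conjectured by Frank and Lieb [FL] for Gamow's model. For the Coulomb kernel it was proved in $\mathbb R^3$ in [CG] and in $\mathbb R^4$ in [GZ].

These quantities make sense on a Riemannian manifold $M$, which we always take complete, connected and noncompact. We replace $|x-y|^{-\lambda}$ by the kernel of $\kappa(-\Delta)^{-a/2}$, with the constant $\kappa=\kappa(N,\lambda)$ for which the two agree on $\mathbb R^N$. The value $+\infty$ is allowed. The balls in the definitions of $Z$ and $e_*$ remain Euclidean.

**Theorem 2.** *Let $N\in\{3,4\}$ and $\lambda=N-2$, and let $M$ be an $N$-manifold with $\operatorname{Ric}\ge0$. Then every $\Omega\subset M$ with $0<|\Omega|<\infty$ satisfies $Z(\Omega)\ge1$, and hence $\mathcal E(\Omega)\ge e_*|\Omega|$. If $Z(\Omega)=1$ for a bounded set, then $M=\mathbb R^N$ and $\Omega$ is a ball.*

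Theorem 2 covers exactly the Coulomb kernels with $\lambda\le2$. The next result shows that this restriction is necessary.

**Theorem 3.** *Let $2<\lambda<N$. There is a rotationally symmetric $N$-manifold with nonnegative sectional curvature which contains a geodesic ball $\Omega$ with $Z(\Omega)<1$.*

Thus the exponent $2$ in (b) is also an obstruction for the binding energy: for $\lambda>2$, no argument that uses only a lower curvature bound can give $Z\ge1$.

We do not settle the conjecture itself, nor the question in (b). The range $m_*/50<m\le m_*$ is left open by Theorem 1.

Throughout we write $n=N-1$ and $\sigma=|\mathbb S^{N-1}|$, and we identify sets that agree almost everywhere.

## 2. Uniqueness

In this section $\Omega\subset\mathbb R^N$ has measure $|B_1|$, and
$$
p=\frac{\operatorname{Per}\Omega}{\sigma}\ge1,\qquad q_\lambda=\frac{D_\lambda(\Omega)}{D_\lambda(B_1)}\le1 .
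$$
Theorem 1 will be a consequence of the following inequality.

**Theorem 4.** *If $N\ge3$, then $1-q_2\le4N(p-1)$.*

Two distant equal balls show that the best constant is at least $(1-2^{2/N-1})/(2^{1/N}-1)\sim N/(2\log2)$.

To prove Theorem 4 we view $\Omega$ through all stereographic projections at once. We may assume that $\Omega$ is smooth and bounded [M, Theorem 13.8], with boundary $\Sigma$ and outer normal $\nu$. For $(x,t)\in\mathbb R^N\times(0,\infty)$ let
$$
\nabla=t(\nabla_x,\partial_t),\qquad L=t^2\Delta_x+(t\partial_t)^2-Nt\partial_t
$$
be the gradient and Laplacian of hyperbolic space. For $y\in\mathbb R^N$ put
$$
J_y(x,t)=\frac{2t}{t^2+|x-y|^2},\qquad \xi_y=\nabla\log J_y=\big((y-x)J_y,\ 1-tJ_y\big)\in\mathbb S^N .
$$
The map $y\mapsto\xi_y$ is an inverse stereographic projection with conformal factor $J_y$, and
$$
1-\xi_y\cdot\xi_z=\tfrac12J_yJ_z|y-z|^2,\qquad LJ_y^\beta=\beta(\beta-N)J_y^\beta . \tag{1}
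$$
With $c_0=|\mathbb S^N|$ and $\alpha=(N-2)/n$, the beta integral gives
$$
\int J_y^{N-1}dx=\frac{c_0t}{\alpha},\qquad\int J_y^Ndx=c_0,\qquad\int J_y^{N+1}dx=\frac{c_0}t. \tag{2}
$$
Let $\hat\Omega\subset\mathbb S^N$ be the image of $\Omega$. Its volume and perimeter, divided by $\sigma$, are
$$
F(x,t)=\frac1\sigma\int_\Omega J_y^N\,dy,\qquad A(x,t)=\frac1\sigma\int_\Sigma J_y^n\,dS_y .
$$
By (1), (2) and Minkowski's inequality,
$$
LF=0,\qquad LA=-nA,\qquad \int A\,dx=\frac{c_0tp}\alpha,\qquad\int A^{N/n}dx\le c_0\,p^{N/n}. \tag{3}
$$

For distinct $y,z\in\Sigma$ we write $r=|y-z|$, $e=(y-z)/r$ and
$$
h(y,z)=1-\nu_y\cdot(\mathrm{Id}-2e\otimes e)\nu_z\ \ge0 .
$$
This function vanishes when $\Sigma$ is a sphere. It comes from Hélein's proof of the planar isoperimetric inequality [H]. Gao and Zhang [GZ] used it for the liquid drop, and for $N=4$ they have (4) below and the flat limit of (5).

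**Lemma 5.** *We have*
$$
\frac1{\sigma^2}\iint_{\Sigma\times\Sigma}h=p^2-q_2 \tag{4}
$$
*and, at every point $(x,t)$,*
$$
Q:=A^2-\frac{|\nabla A|^2}{n^2}-|\nabla F|^2=\frac1{2\sigma^2}\iint_{\Sigma\times\Sigma}J_y^NJ_z^N\,r^2\,h. \tag{5}
$$

*Proof.* In the sense of distributions, $\partial_i\partial_j(w_iw_j/|w|^2)=n(N-2)|w|^{-2}$. The divergence theorem in $y$ and in $z$ therefore gives
$$
\iint_{\Sigma\times\Sigma}(1-h)=4n(N-2)D_2(\Omega). \tag{6}
$$
For $\Omega=B_1$ the left side is $\sigma^2$. This proves (4).

Let $\eta_y=J_y^{-1}\partial_{\nu_y}\xi_y$ be the outer unit normal of $\hat\Omega$. Applying $\partial_{\nu_y}\partial_{\nu_z}$ to the logarithm of the first identity in (1), we obtain
$$
(1-\xi_y\cdot\xi_z)\,h=(1-\xi_y\cdot\xi_z)(1-\eta_y\cdot\eta_z)-(\eta_y\cdot\xi_z)(\eta_z\cdot\xi_y).
$$
We integrate this over $\partial\hat\Omega\times\partial\hat\Omega$. The left side gives $\sigma^2$ times the right side of (5). With $\mathsf M=\int_{\partial\hat\Omega}\eta\otimes\xi$, the right side gives
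$$
\sigma^2A^2-\Big|\int_{\partial\hat\Omega}\xi\Big|^2-\Big|\int_{\partial\hat\Omega}\eta\Big|^2+\operatorname{tr}(\mathsf M\mathsf M^T)-\operatorname{tr}(\mathsf M^2).
$$
The matrix $\mathsf M$ is symmetric, because the rotation fields on $\mathbb S^N$ are divergence free. So the last two terms cancel. Moreover, $\sigma\nabla A=n\int_{\partial\hat\Omega}\xi$. Since $\Delta_{\mathbb S^N}\xi=-N\xi$, we also have $\sigma\nabla F=N\int_{\hat\Omega}\xi=-\int_{\partial\hat\Omega}\eta$. This proves (5). ∎

Next we bound an integral of $Q$ by the isoperimetric deficit. The interpolation in $t$ is modelled on the semigroup argument of Bakry and Ledoux [BL].

**Lemma 6.** *We have*
$$
\int_0^\infty\!\!\int_{\mathbb R^N}A^{-\alpha}Q\,\frac{dx\,dt}t\le c_0\Big(p^{N/n}-1+\frac52(p-1)\Big).
$$

*Proof.* **Step 1.** Let $\vartheta\in(0,\pi)$ be the radius of a spherical cap with the volume of $\hat\Omega$. Thus $F=\int_0^\vartheta\sin^n$. Put $s=\sin\vartheta$. Then
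$$
A\ge s^n,\qquad|\nabla F|\le s^N,\qquad s\le\frac{2t}{1+t^2}\quad\text{if }t\ge1. \tag{7}
$$
The first bound is the isoperimetric inequality on $\mathbb S^N$. The second holds because caps maximize $|\int_{\hat\Omega}\xi|$ at fixed volume; it is the Schwarz lemma for hyperbolic harmonic functions [B]. The third holds because $F(x,t)$ is largest for $\Omega=B_1(x)$, whose image lies in a hemisphere if $t\ge1$.

The chain rule and (3) give
$$
Ls^n=-ns^{-N-1}|\nabla F|^2,\qquad Ls^N=-Ns^{-n\alpha}|\nabla F|^2,\qquad LA^{N/n}=-NA^{-\alpha}\big(Q+|\nabla F|^2\big). \tag{8}
$$
Each of the three functions $\Psi=s^n,\ s^N,\ A^{N/n}$ satisfies $0\le-L\Psi\le N\Psi$, and $\bar\Psi(b)=\int\Psi(x,e^b)\,dx$ is locally bounded. A cutoff in $x$ then shows that, in the sense of distributions,
$$
\bar\Psi''-N\bar\Psi'=\int L\Psi(x,e^b)\,dx. \tag{9}
$$

**Step 2.** We claim that
$$
\int(A-s^n)\,dx\le\frac{c_0t}\alpha\,(p-1). \tag{10}
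$$
By (7) and (8), $Ls^n\ge-ns^n$. Hence $G(b)=e^{-b}\,\overline{s^n}(b)$ satisfies $G''\ge(N-2)G'$. It is bounded by (3) and (7), so $G'\le0$.

As $t\to\infty$ we have $s^N=(1+o(1))NF$ uniformly in $x$, and so $t\,s(tx,t)\to J_0(x,1)$. Fatou's lemma and (2) give $G(\infty)\ge c_0/\alpha$. Thus $G\ge c_0/\alpha$ everywhere, and (10) follows from (3).

**Step 3.** We test (9) with $\chi(b/k)$ and let $k\to\infty$, where $\chi\in C_c^\infty(\mathbb R)$ is symmetric decreasing with $\chi(0)=1$. For $\Psi=A^{N/n}$ we have $0\le\bar\Psi\le c_0p^{N/n}$, and therefore
$$
\iint A^{-\alpha}\big(Q+|\nabla F|^2\big)\frac{dx\,dt}t\le c_0\,p^{N/n}. \tag{11}
$$
For $\Psi=s^N$ we have $\bar\Psi(\infty)=N\int F\,dx=c_0$. Also $\bar\Psi(-\infty)=0$, because $s^N\le N\min\{F,c_0/\sigma-F\}$ and $F(\cdot,t)\to(c_0/\sigma)1_\Omega$ in $L^1$ as $t\to0$. Therefore
$$
\iint s^{-n\alpha}|\nabla F|^2\,\frac{dx\,dt}t=c_0. \tag{12}
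$$
By (7) and the convexity of $u\mapsto u^{-\alpha}$,
$$
\big(s^{-n\alpha}-A^{-\alpha}\big)|\nabla F|^2\le\alpha s^3(A-s^n).
$$
By (7) and (10), the integral of the right side against $dx\,dt/t$ is at most
$$
c_0(p-1)\Big(1+\int_1^\infty\frac{8t^3\,dt}{(1+t^2)^3}\Big)=\frac52\,c_0(p-1).
$$
Subtracting (12) from (11) proves the lemma. ∎

*Proof of Theorem 4.* Fix distinct $y,z\in\Sigma$. Put $\ell=(t^2+r^2/4)^{1/2}$ and $K(x)=(t/\ell)J_{(y+z)/2}(x,\ell)$. The arithmetic-geometric mean inequality gives $J_yJ_z\ge K^2$. By Hölder's inequality, (2) and (3),
$$
\int A^\alpha K^2dx\le\Big(\int A^{N/n}dx\Big)^{1-2/N}\Big(\int K^Ndx\Big)^{2/N}\le c_0\,p^\alpha\frac{t^2}{\ell^2}.
$$
Hence, by the Cauchy–Schwarz inequality and (2),
$$
\int A^{-\alpha}J_y^NJ_z^N\,dx\ge\frac{\big(\int K^{N+1}dx\big)^2}{\int A^\alpha K^2dx}\ge\frac{c_0}{p^\alpha}\,\frac{t^{2N}}{\ell^{2N+2}} .
$$
The integral of the right side against $dt/t$ equals $2c_0/(Np^\alpha r^2)$. This cancels the factor $r^2$ in (5), and Lemma 5 yields
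$$
\iint A^{-\alpha}Q\,\frac{dx\,dt}t\ge\frac{c_0}{Np^\alpha}(p^2-q_2).
$$
We combine this with Lemma 6. Writing $d=p-1$ and using $\alpha+N/n=2$, we find
$$
1-q_2\le(N-1)(p^2-1)+N-Np^\alpha\big(1-\tfrac52d\big).
$$
We may assume $d\le1/(4N)$, since otherwise the theorem is trivial. From $p^\alpha\ge1+\alpha d(1-d)$ we get
$$
p^\alpha\big(1-\tfrac52d\big)\ge1-\tfrac52d+\alpha d\big(1-\tfrac72d\big).
$$
Since $N-\frac32\le N\alpha\le N$, it follows that
$$
1-q_2\le\big(\tfrac72N-\tfrac12+\tfrac92Nd\big)\,d\le4Nd. \qquad∎
$$

*Proof of Theorem 1.* **Step 1.** We pass from the exponent $2$ to $\lambda\le2$. Let
$$
\pi(\rho)=\frac12\iint_{B_1\times B_1}1_{\{|x-y|<\rho\}}-\frac12\iint_{\Omega\times\Omega}1_{\{|x-y|<\rho\}},
$$
so that
$$
D_\lambda(B_1)-D_\lambda(\Omega)=\int_0^\infty\lambda\rho^{-\lambda-1}\pi(\rho)\,d\rho .
$$
The function $\pi$ is nonnegative by the Riesz rearrangement inequality, and on $[2,\infty)$ it decreases to zero. For $\rho\le2$ we have $\lambda\rho^{-\lambda-1}\le2^{2-\lambda}\cdot2\rho^{-3}$. The same inequality holds after integration over any interval $[2,\rho]$, because $1-(2/\rho)^\lambda\le1-(2/\rho)^2$. Hence
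$$
D_\lambda(B_1)-D_\lambda(\Omega)\le2^{2-\lambda}\big(D_2(B_1)-D_2(\Omega)\big).
$$
By (6), the mean of $|x-y|^{-2}$ over $B_1\times B_1$ is $N^2/(2n(N-2))$. By Jensen's inequality, the mean of $|x-y|^{-\lambda}$ is at least $(2N/(N+2))^{-\lambda/2}$. Theorem 4 now gives
$$
1-q_\lambda\le C_\lambda(p-1),\qquad C_\lambda=\frac{8N^3}{(N-1)(N-2)}\Big(\frac N{2N+4}\Big)^{\lambda/2}. \tag{13}
$$

**Step 2.** By scaling, the problem $E(m)$ amounts to minimizing $p+\gamma q_\lambda$, where $\gamma=\gamma_*(m/m_*)^{(a+1)/N}$. By (13),
$$
p+\gamma q_\lambda\ge1+\gamma+(1-\gamma C_\lambda)(p-1).
$$
So balls are the unique minimizers if $\gamma C_\lambda<1$. It remains to check that
$$
\gamma_*C_\lambda<50^{(N+1-\lambda)/N}\qquad\text{for }0\le\lambda\le2 .
$$
The logarithm of the left side is convex in $\lambda$, and that of the right side is affine. It therefore suffices to consider the endpoints. For $N\ge4$ we have $N(2^{1/N}-1)\le0.757$. At $\lambda=0$,
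$$
\gamma_*C_\lambda\le0.757\,\frac{16N^2}{(N-1)(N-2)}<33<50.
$$
At $\lambda=2$,
$$
\gamma_*C_\lambda\le0.757\,\frac{4N^3}{(N-1)(N^2-4)}\cdot\frac1{1-2^{2/N-1}}<18.4<50^{3/4}.
$$
In both lines we used that the expression in $N$ is largest at $N=4$. ∎

## 3. Binding energy

We now prove Theorem 2. We may assume that $M$ has a minimal positive Green function $G$, since otherwise $Z\equiv\infty$. We abbreviate
$$
V=|\Omega|,\qquad P=\operatorname{Per}\Omega,\qquad w=\int_\Omega G(\cdot,y)\,dy,\qquad I=\int_\Omega w .
$$
The Euclidean unit ball has $I=2V/(N^2-4)$. Hence
$$
Z=\frac{N^2-4}{2N^2}\,\frac{P^2I}{V^3}.
$$

Chodosh and Gianocca test the Euler–Lagrange equation with the equilibrium measure, and they use dilations to find the Lagrange multiplier. On $M$ there are no dilations. We use instead a single variation, given by the torsion function as in Hele-Shaw growth.

For a bounded open set with $C^{3,\beta}$ boundary, let $-\Delta T=1$ in $\Omega$ and $T=0$ on $\partial\Omega$. Green's formula reads
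$$
\int_{\partial\Omega}f\,|\nabla T|=\int_\Omega(f+T\Delta f). \tag{14}
$$
Let $H$ be the mean curvature, equal to $n$ on the unit sphere, and put
$$
\mathcal T=\int_\Omega T,\qquad\Theta=\int_{\partial\Omega}\Big(\frac nN-H|\nabla T|\Big).
$$
If $\partial\Omega$ moves outward with speed $|\nabla T|$, then (14) shows that the first variations are
$$
\dot V=V,\qquad\dot P=\frac nNP-\Theta,\qquad\dot I=2(I-\mathcal T). \tag{15}
$$

**Lemma 7.** *If $N\in\{3,4\}$ and $\operatorname{Ric}\ge0$, then $\Theta\ge0$ and*
$$
\frac\Theta P+\frac{\mathcal T}I\ge\frac{N-2}{2N}\big(3Z^{-1/3}-2\big).
$$
*If equality holds and $Z=1$, then $\nabla^2T=-g/N$ in $\Omega$.*

*Proof.* We use the square root of Weinberger's function [W], namely $\phi=(|\nabla T|^2+2T/N)^{1/2}$. It is positive on $\overline\Omega$ by Hopf's lemma. With $S=\nabla^2T+g/N$ we have $\phi\nabla\phi=S\nabla T$, and Bochner's formula gives
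$$
\phi\Delta\phi=|S|^2-|\nabla\phi|^2+\operatorname{Ric}(\nabla T,\nabla T)\ge\frac{2T}{N\phi^2}|S|^2. \tag{16}
$$
On $\partial\Omega$ we have $\phi=|\nabla T|$ and $\partial_\nu\phi=-S(\nu,\nu)=n/N-H|\nabla T|$. Hence $\Theta=\int_\Omega\Delta\phi\ge0$.

Since $T\le N\phi^2/2$, we have $T\Delta\phi^{-1}\ge-T\phi^{-2}\Delta\phi\ge-\frac N2\Delta\phi$. So (14) with $f=1/\phi$ gives
$$
\int_\Omega\frac1\phi\le P(1+y),\qquad y=\frac{N\Theta}{2P}.
$$
Also $\int_\Omega\phi^2=\frac{N+2}N\mathcal T$. By Hölder's inequality, $V^3\le\frac{N+2}N\mathcal T\,P^2(1+y)^2$. Therefore
$$
\frac\Theta P+\frac{\mathcal T}I\ge\frac{N-2}{2N}\Big(\frac{4y}{N-2}+\frac1{Z(1+y)^2}\Big).
$$
For $N\le4$ the bracket is at least $2y+Z^{-1}(1+y)^{-2}$. By the arithmetic-geometric mean inequality this is at least $3Z^{-1/3}-2$. If $Z=1$, equality forces $y=0$, and then $S=0$ by (16). ∎

*Proof of Theorem 2.* Suppose that $Z(\Omega_0)^{1/3}<\mu<1$. After intersecting with a suitable large ball, we may assume that $\Omega_0$ is bounded.

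**Step 1.** We introduce a penalized problem. Fix $o\in M$. There is a smooth function $\psi\ge c(1+d(o,\cdot))$ with $|\nabla\psi|+|\Delta\psi|\le C$ [SY, Ch. I, §4]. For $0<\delta<1/3$ and $\varepsilon>0$ put
$$
\Phi=Z^{1/3}V\,(1+I/P)^\delta,\qquad\mathcal F(\Omega)=\Phi(\Omega)+\int_\Omega(\varepsilon\psi-\mu).
$$
Note that $\Phi$ is a constant multiple of $P^{2/3}I^{1/3}(1+I/P)^\delta$. If $\delta$ and $\varepsilon$ are small, then $\mathcal F(\Omega_0)<0$.

Since $\operatorname{Ric}\ge0$, we have $\|1_\Omega-e^{t\Delta}1_\Omega\|_1\le C\sqrt t\,P$ [L]. Also $\langle1_\Omega,e^{t\Delta}1_\Omega\rangle\le I/t$, because the left side decreases in $t$ and has integral $I$. Thus $V\le C\sqrt t\,P+I/t$ for all $t>0$, which gives $Z\ge c>0$. It follows that
$$
\mathcal F(\Omega)<0\quad\Longrightarrow\quad Z^{1/3}<\mu\quad\text{and}\quad I/\Phi\le C(I/P)^{2/3}\le C_\delta, \tag{17}
$$
with $C_\delta$ independent of $\varepsilon$.

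Along a minimizing sequence, $\int_\Omega\psi$ is bounded, and the volume in the compact set $\{\varepsilon\psi\le\mu\}$ is bounded below. Hence $I$ is bounded below and $P$ is bounded above. By compactness in $BV$ and lower semicontinuity, $\mathcal F$ has a minimizer $\Omega$.

**Step 2.** We show that $\Omega$ is bounded and regular. The function $\Phi$ increases in $P$ and in $I$, while $\Phi/P$ decreases in $P$. Minimality therefore gives
$$
\operatorname{Per}(\Omega\setminus W)-\operatorname{Per}\Omega\ge c\int_{\Omega\cap W}\psi\qquad\text{for }W\subset\{\varepsilon\psi\ge2\mu\}. \tag{18}
$$
First take $W=\{\psi>\rho\}$. By the coarea formula, $v(\rho)=|\Omega\cap\{\psi>\rho\}|$ satisfies $-v'\ge c\rho v$ for almost every large $\rho$. So $v(\rho)\le Ce^{-c\rho^2/2}$.

Next take $W=B_\rho(x)$, where $\rho\le1$ and $x$ is a distant point in the support of $1_\Omega$. Then (18) gives
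$$
\operatorname{Per}(\Omega\cap B_\rho(x))\le2\frac d{d\rho}|\Omega\cap B_\rho(x)|
$$
for almost every $\rho$. On $M$ one has the local isoperimetric inequality $\operatorname{Per}U\ge c|B_1(x)|^{1/N}|U|^{n/N}$ for $U\subset B_1(x)$ [S]. Together with the Bishop–Gromov inequality, it yields
$$
|\Omega\cap B_1(x)|\ge c|B_1(x)|\ge c'(1+d(o,x))^{-N}.
$$
This contradicts the decay of $v$ if $d(o,x)$ is large. Hence $\Omega$ is bounded.

Since $w$ is locally bounded, minimality gives $\operatorname{Per}\Omega\le\operatorname{Per}U+C|U\triangle\Omega|$ for small local perturbations $U$. As $N\le7$, the boundary is of class $C^{1,\beta}$ [M, Part III]. The Euler–Lagrange equation expresses $H$ as a linear combination of $1$, $\psi$ and $w\in C^{1,\beta}$. By Schauder theory the boundary is of class $C^{3,\beta}$.

**Step 3.** We apply the variation (15). With $\delta'=\delta I/(P+I)\in[0,\delta]$,
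$$
\frac{\dot\Phi}\Phi=\Big(\frac23-\delta'\Big)\Big(\frac nN-\frac\Theta P\Big)+\Big(\frac23+2\delta'\Big)\Big(1-\frac{\mathcal T}I\Big).
$$
On the other hand, stationarity, (14) and $\mathcal F(\Omega)<0$ give
$$
\dot\Phi=\int_\Omega(\mu-\varepsilon\psi)-\varepsilon\int_\Omega T\Delta\psi\ge\Phi-C\varepsilon\mathcal T .
$$
By (17), we may choose $\varepsilon$ so small, depending on $\delta$, that $C\varepsilon I\le\delta\Phi$. Combining the last two displays with Lemma 7 and (17), we obtain
$$
\frac{N-2}{3N}+2\delta\ge\Big(\frac23-\delta\Big)\Big(\frac\Theta P+\frac{\mathcal T}I\Big)\ge\Big(\frac23-\delta\Big)\frac{N-2}{2N}\Big(\frac3\mu-2\Big).
$$
Since $\mu<1$, this is false for small $\delta$. We have proved that $Z\ge1$.

**Step 4.** Let $\Omega$ be bounded with $Z(\Omega)=1$. It minimizes $\mathcal F$ with $\delta=\varepsilon=0$ and $\mu=1$, so it is regular as in Step 2. The computation in Step 3 shows that equality holds in Lemma 7. Thus $\nabla^2T=-g/N$, and each component of $\Omega$ is isometric to a Euclidean ball [R].

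Let $G_0$ be the Euclidean Green function, regarded as a function of distance. Then $G(x,y)\ge G_0(d(x,y))$ [CY]. So $I$ is at least the sum of the Euclidean values for the components. By Hölder's inequality this already implies $Z\ge1$. Equality forces $\Omega$ to have a single component, with centre $x_0$ say, and $G(x_0,\cdot)=G_0(d(x_0,\cdot))$ near $x_0$.

The difference of these two functions is nonnegative, and it is superharmonic off $x_0$ by Laplacian comparison. It therefore vanishes identically. Hence $\Delta d(x_0,\cdot)=n/d(x_0,\cdot)$, and all balls centred at $x_0$ have Euclidean volume. The equality case of the Bishop–Gromov inequality gives $M=\mathbb R^N$. ∎

## 4. Exponents above two

*Proof of Theorem 3.* The example is a ball around the tip of a smoothed, almost flat cone.

**Step 1.** Let $\chi\ge0$ be a smooth, radially nonincreasing function on $\mathbb R^N$ which equals $1$ near the origin and is supported in $B_{\rho_0}$, where $\rho_0<1$. For small $\delta>0$ put $\beta=1-\delta\chi$ and
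$$
g_\delta=\beta(\rho)^2d\rho^2+(1-\delta)^2\rho^2g_{\mathbb S^{N-1}} .
$$
The derivative of the warping function with respect to arc length is $(1-\delta)/\beta$. It is positive, nonincreasing and equal to $1$ near the origin. So $g_\delta$ is smooth and complete, and its sectional curvature is nonnegative.

Let $\Omega=\{\rho<1\}$ and $f^\delta_t=e^{t\Delta_{g_\delta}}1_\Omega$, and write $f=f^0$. In Euclidean notation,
$$
\beta\,\partial_tf^\delta=\operatorname{div}(\beta^{-1}\nabla f^\delta).
$$
The function $f^\delta_t$ is radially nonincreasing, by the maximum principle for the flux $\rho^n\beta^{-1}\partial_\rho f^\delta$. Put
$$
i_\delta(t)=\int_{B_1}\beta f_t^\delta\,dx,\qquad I_\delta=\frac1{\Gamma(a/2)}\int_0^\infty t^{a/2-1}i_\delta(t)\,dt .
$$
The common factor $(1-\delta)^n$ in the volume, the perimeter and the Riesz energy cancels in $Z$. Thus
$$
Z(\Omega)=\frac{I_\delta}{I_0}\Big(1-\frac\delta{|B_1|}\int\chi\,dx\Big)^{-a-1}. \tag{19}
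$$

**Step 2.** We estimate $I_\delta$. For $0<s<t$,
$$
\frac d{ds}\int\beta f_s^\delta f_{t-s}=-\int(\beta^{-1}-1)\nabla f_s^\delta\cdot\nabla f_{t-s}+\delta\int\chi f_s^\delta\,\Delta f_{t-s}.
$$
The first term on the right is nonpositive. Integrating in $s$, we obtain
$$
\frac{i_0(t)-i_\delta(t)}\delta\ge\int\chi\Big(f_t-\int_0^tf_s^\delta\,\Delta f_{t-s}\,ds\Big)dx. \tag{20}
$$
Let $X$ be a standard Gaussian vector. For $x\in B_1$, the function $f_t(x)=\mathbb P(x+\sqrt{2t}\,X\in B_1)$ decreases in $t$, by convexity of $B_1$. So the integrand in (20) is nonnegative. Moreover, $f_t(x)=\mathbb P(\tau_x>t)$ for a positive random variable $\tau_x$.

By parabolic regularity, $f^\delta\to f$ pointwise as $\delta\to0$. The bracket in (20) then tends to $\mathbb P(\tau_x+\tau_x'>t)$, where $\tau_x'$ is an independent copy of $\tau_x$. Fatou's lemma gives
$$
\liminf_{\delta\to0}\frac{I_0-I_\delta}\delta\ge\int\chi\,\omega\,dx,\qquad\omega(x)=\frac{\mathbb E(\tau_x+\tau_x')^{a/2}}{\Gamma(1+a/2)}.
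$$
Since $B_{1-|x|}(x)\subset B_1$, we have $\omega(x)\ge(1-|x|)^a\omega(0)$. We choose first $\rho_0$ and then $\delta$ small. In view of (19), it then suffices to prove that
$$
\omega(0)\,|B_1|>(a+1)I_0. \tag{21}
$$

**Step 3.** We compute both sides of (21). We have $\tau_0=1/(4\zeta)$, where $\zeta$ has the gamma distribution with shape $N/2$. If $\zeta'$ is an independent copy, then $\zeta+\zeta'$ and $\zeta/(\zeta+\zeta')$ are independent gamma and beta variables. This gives
$$
\omega(0)=\frac{\Gamma(\frac{N+\lambda}2)\,\Gamma(\frac\lambda2)^2}{2^a\,\Gamma(1+\frac a2)\,\Gamma(\lambda)\,\Gamma(\frac N2)^2}.
$$
By Plancherel's theorem and the Weber–Schafheitlin integral for the Bessel function $\mathsf J_{N/2}$,
$$
\frac{I_0}{|B_1|}=N\int_0^\infty\frac{\mathsf J_{N/2}(u)^2}{u^{1+a}}\,du=\frac{N\,\Gamma(1+a)\,\Gamma(\frac\lambda2)}{2^{1+a}\,\Gamma(1+\frac a2)^2\,\Gamma(\frac{N+a+2}2)}.
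$$
Consequently
$$
\frac{\omega(0)\,|B_1|}{(a+1)I_0}=\frac{k(\lambda)\,k(N+2-\lambda)}{k(2)\,k(N)},\qquad k(u)=\frac{\Gamma(\frac{N+u}2)\,\Gamma(\frac u2)}{\Gamma(u)}=2^{1-u}\sqrt\pi\,\frac{\Gamma(\frac{N+u}2)}{\Gamma(\frac{1+u}2)}.
$$
The function $k$ is strictly log-concave, because $(\log\Gamma)''$ is strictly decreasing. Hence the quotient is strictly log-concave in $\lambda$. It equals $1$ at $\lambda=2$ and at $\lambda=N$, so it exceeds $1$ for $2<\lambda<N$. This proves (21) and Theorem 3. ∎
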